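\documentclass[leqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Covering trees beyond rectifiable paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berestovski\u\i\ and Plaut represented each length space $X$ as the
quotient of an $\mathbb{R}$-tree by a free isometric action, in such a way
that rectifiable paths lift uniquely. We determine how rough the lifted
paths can be. Let $\sigma(X)\in[2,\infty]$ be the infimum of the H\"older
dimensions of singular $2$-spheres in $X$. For $p<\sigma(X)$ their theorem,
including uniqueness and the universal property, extends to paths of finite
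$p$-variation. For $p>\sigma(X)$ no tree lifts these paths uniquely. We
compute $\sigma$ for Riemannian manifolds, length surfaces and the
Heisenberg group. We also show that a tree lifting all paths uniquely exists
if and only if there is no light map from a disc into $X$.

MSC Classification: 57M10; 54F50, 53C23, 26A45
\end{abstract}

\keywords{$\mathbb{R}$-tree, unique path lifting, $p$-variation, dendrite,
length space}
\maketitle

\section{Introduction and Main Results}

In this paper we find, for every length space $X$, the critical roughness of
the paths that can be lifted uniquely to a tree over $X$. Berestovski\u\i\
and Plaut (\cite[Theorem 1]{BP1}, see also \cite{BP2}) call a map of length
spaces a \textit{URL-map} if it preserves length and lifts rectifiable paths
uniquely. They proved that exactly one $\mathbb{R}$-tree has a URL-map onto
$X$, that this map is universal among URL-maps, and that it is the quotient
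map of a free isometric action. On the other hand, Brazas, Conner, Fabel and
Kent (\cite{BCFK1}) proved that no tree lifts \textit{all} paths uniquely if
$X$ contains a disc. A natural scale between these two results is given by
the $p$-variation of a path $c$,
\begin{equation*}
\|c\|_p:=\sup_{t_0<\dots<t_n}\Big(\sum_{i=1}^n
d(c(t_{i-1}),c(t_i))^p\Big)^{1/p}\quad(1\le p<\infty),\qquad
\|c\|_\infty:=\diam c .
\end{equation*}
We call $c$ a \textit{$p$-path} if $\|c\|_p<\infty$. The $1$-paths are the
rectifiable paths and every path is an $\infty$-path. For finite $p$, the
$p$-paths are the reparameterizations of $1/p$-H\"older paths.

We replace length by $p$-variation in each of the relevant definitions. A
metric space is a \textit{$p$-length space} if $d(x,y)$ is always the
infimum of $\|c\|_p$ over the paths $c$ from $x$ to $y$. Since
$d(x,y)\le\|c\|_p\le\|c\|_1$, a length space is a $p$-length space for every
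$p$. A metric space is a \textit{$p$-tree} if any two distinct points $x,y$
are joined by exactly one arc, and this arc has $p$-variation $d(x,y)$. The
$1$-trees are the $\mathbb{R}$-trees. Balls in a $p$-tree are arcwise
connected, so every $p$-tree is homeomorphic to an $\mathbb{R}$-tree
(\cite[Theorem 5.1]{MO}). One cannot keep a geodesic metric on the tree,
because a non-rectifiable arc has no lift under a Lipschitz map from an
$\mathbb{R}$-tree.

Let $E$ be a nonempty Hausdorff space. A continuous map $f:E\to X$ has
\textit{unique $p$-lifting} if, for every $p$-path $c$ in $X$ and every
$e\in f^{-1}(c(0))$, exactly one path starting at $e$ projects to $c$. A map
of $p$-length spaces is a \textit{URL$_p$-map} if it has unique $p$-lifting
and preserves the $p$-variation of all paths. For $p=1$ these are the
URL-maps.

Recall that a map is \textit{light} if its fibers are totally disconnected.
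By a \textit{$p$-sphere} in $X$ we mean a light continuous map $u:S^2\to X$
such that $u\circ h$ is a $p$-path for some surjective path
$h:[0,1]\to S^2$. For example, if a topological disc in $X$ is the image of
a $p$-path, then folding $S^2$ onto that disc gives a $p$-sphere. With
$\inf\varnothing=\infty$, put
\begin{equation*}
\sigma(X):=\inf\{p\in[1,\infty): X\text{ has a $p$-sphere}\}.
\end{equation*}
This is a version, for singular spheres, of the H\"older dimension studied
in \cite{BT}. One always has $\sigma(X)\ge2$; see (T2) in the appendix.

\begin{theorem}\label{main}
Let $1\le p\le\infty$ and let $X$ be a $p$-length space, for example any
length space.

\textup{(A)} Suppose that $X$ has no $p$-sphere. This holds if
$p<\sigma(X)$, and hence for every $X$ if $p<2$. Then there is a $p$-tree
$\overline{X}_p$ with a URL$_p$-map $\phi:\overline{X}_p\to X$, and it is
unique up to isometry over $X$. Moreover:
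\begin{enumerate}
\item Completeness of $\overline{X}_p$ is equivalent to completeness of $X$.
\item Every basepoint preserving URL$_p$-map $f:Z\to X$ satisfies
$f\circ\overline{f}=\phi$ for exactly one basepoint preserving URL$_p$-map
$\overline{f}:\overline{X}_p\to Z$.
\item $\phi$ is the metric quotient map of a free isometric action of a
group $\Lambda_p(X)$.
\end{enumerate}

\textup{(B)} Suppose that $p>\sigma(X)$, or that $p=\infty$ and $X$ has an
$\infty$-sphere. If $f:E\to X$ has unique $p$-lifting, then $E$ contains a
simple closed curve. In particular $E$ is not homeomorphic to an
$\mathbb{R}$-tree.
\end{theorem}

We call $\overline{X}_p$ the \textit{covering $p$-tree} of $X$. The theorem
of Berestovski\u\i\ and Plaut is the case $p=1$ of (A). The case $p=\infty$
replaces the necessary condition of \cite[Theorem 1.1]{BCFK1} by a necessary
and sufficient one. The new implication is the existence of the tree.

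\begin{corollary}\label{all}
A connected, locally path connected, metrizable space $X$ is the orbit space
of a free action by homeomorphisms on an $\mathbb{R}$-tree, with an orbit
map that lifts all paths uniquely, if and only if there is no light map from
a closed $2$-disc into $X$.
\end{corollary}

Dydak asked whether unique lifting of all paths forces discs to lift, and
this was answered affirmatively in \cite{BCFK1}. Part (B) rests on the
following quantitative answer.

\begin{theorem}\label{lift}
Let $X$ be a metric space and let $f:E\to X$ have unique $p$-lifting. Let
$u:S^2\to X$ be continuous, and suppose that $u\circ h$ is an $s$-path for
some surjective path $h$ and some $1\le s<p$. Then for all $z\in S^2$ and
$e\in f^{-1}(u(z))$ there is a continuous $\tilde u:S^2\to E$ with
$f\circ\tilde u=u$ and $\tilde u(z)=e$.
\end{theorem}

The critical exponent can be computed in familiar cases.

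\begin{theorem}\label{examples}
\begin{enumerate}
\item A connected Riemannian manifold $X$ of dimension at least two has
$\sigma(X)=2$, and it has a covering $p$-tree if and only if $p<2$. For
$p\ge2$ every URL$_p$-map onto $X$ is a covering map in the usual sense.
\item If a length space $X$ is homeomorphic to a surface, then $\sigma(X)$
is the infimum of the upper box dimensions of its nonempty open subsets.
\item The first Heisenberg group with its Carnot--Carath\'eodory metric has
$\sigma=3$.
\end{enumerate}
\end{theorem}

Trees of non-rectifiable paths are known from rough path theory. Following
the work of Hambly and Lyons on rectifiable paths (\cite{HL}), Boedihardjo,
Geng, Lyons and Yang showed that reduced weakly geometric rough paths form
an $\mathbb{R}$-tree (\cite{BGLY}). Medwed, Paycha and Schmeding
(\cite{MPS}), extending \cite{LZ}, have studied this tree with $p$-variation
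metrics. These papers essentially contain $\overline{X}_p$ when $X$ is a
Banach space and $p<2$, or a free Carnot group of step $\lfloor p\rfloor$.
They depend on the signature of a path, which is not available in a general
metric space. We take from them the notion of tree-like equivalence, and
from \cite{BP1} the general plan of the construction. The argument of
\cite{BP1} uses the fact that rectifiable paths have one-dimensional images,
which can fail for $p$-paths when $p\ge2$. We use instead Moore's theorem on
monotone images of $S^2$.

The idea of approximating one space-filling path by two sequences of paths,
each obtained by inserting backtracks, is from \cite{BCFK1}, where no bound
on variation is given. In \cite{BCFK2} the same authors carry it out
explicitly with the Sierpi\'nski--Knopp curve in a Euclidean triangle. We
use their construction in Proposition \ref{convex}, which handles the
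endpoint $p=2$ for manifolds and the case $p=\infty$. Theorem \ref{lift}
needs a different construction, since a general singular sphere has no
self-similar subdivision. Its main step is Lemma \ref{subdiv}, which
produces subdivisions with nearly optimal numbers of cells.

Theorem \ref{main} leaves one case undecided: $p=\sigma(X)<\infty$ when the
infimum is attained. We settle it for Riemannian manifolds, but not in
general. The standard facts that we use, labeled (V1)--(V4) and (T1)--(T3),
are stated in the appendix.

\section{The covering $p$-tree}

Throughout this section $X$ is a $p$-length space with no $p$-sphere. We
write $D$ for the closed unit disc, $a\ast b$ for concatenation, and
$a^{-1}$ for the reverse of a path $a$. A family of sets is \textit{null}
if, for each $\varepsilon>0$, only finitely many of them have diameter
greater than $\varepsilon$.

\begin{definition}
A loop is tree-like if it has the form $g\circ q$, where $q$ is a loop in a
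dendrite $T$ and $g:T\to X$ is continuous. For $p$-paths $a,b$ with the same
endpoints we write $a\sim b$ if $a\ast b^{-1}$ is tree-like.
\end{definition}

By (T1) we may always take $q$ to be surjective.

\begin{lemma}\label{fill}
A tree-like loop $c:\partial D\to X$ has a continuous extension
$u:D\to c(\partial D)$ such that every point of $D$ is joined to
$\partial D$ by a path on which $u$ is constant.
\end{lemma}

\begin{proof}
Write $c=g\circ q$, with $q:[0,1]\to T$ a surjective loop at $o$. Give $T$
an $\mathbb{R}$-tree metric of diameter at most $1$ and put
$\eta(t):=d(o,q(t))$. For $(t,y)\in[0,1]^2$ let $Q(t,y)$ be the point of the
segment $[o,q(t)]$ at distance $\min\{y,\eta(t)\}$ from $o$. Then $Q$ is
continuous. It equals $q$ on the top side of the square and $o$ on the other
three sides.

If $y\ge\eta(t)$, then $Q$ is constant on the vertical segment from $(t,y)$
to the top side. If $y<\eta(t)$, let $t'>t$ be the first time with
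$\eta(t')=y$. Since $Q(\cdot,y)$ is locally constant where $\eta>y$, it is
constant on $[t,t']$, and the previous case applies to $(t',y)$. Now
collapse the three sides to a point and take $u:=g\circ Q$.
\end{proof}

The hypothesis on spheres is used only through the next lemma.

\begin{lemma}\label{glue}
Let $h$ be a path in $D$ whose image $H$ contains $\partial D$, and let
$g:H\to X$ be a continuous map such that $g\circ h$ is a $p$-path. Suppose
that the components $\Omega$ of $D\setminus H$ form a null family. Suppose
also that for each $\Omega$ there is a continuous
$\chi:D\to\overline{\Omega}$, taking the interior of $D$ homeomorphically
onto $\Omega$ and $\partial D$ into $H$, such that
$g\circ\chi|_{\partial D}$ is tree-like. Then $g|_{\partial D}$ is
tree-like.
\end{lemma}

\begin{proof}
Apply Lemma \ref{fill} to each loop $g\circ\chi|_{\partial D}$. The
extension descends through the quotient map $\chi$ to $\overline{\Omega}$,
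and its values lie in $g(\partial\Omega)$. Since the family is null, we
obtain a continuous extension $u:D\to X$ of $g$. Every component of every
fiber of $u$ meets $H$.

Double $D$ along its boundary to get $u:S^2\to X$. Concatenating finitely
many pieces of the two copies of $h$ and their reverses, we get a path $h'$
onto the two copies of $H$ such that $u\circ h'$ is a $p$-path. Let
$u=\ell\circ m$, with $m:S^2\to Y$, be the factorization in (T3). The path
$m\circ h'$ is onto $Y$.

Suppose that $Y$ is not a dendrite, and let $R:Y\to\Sigma$ be the retraction
onto a $2$-sphere given by (T3). The path $R\circ m\circ h'$ is onto
$\Sigma$. It is obtained from $m\circ h'$ by replacing each excursion
outside $\Sigma$ with a constant path. By (V1),
$\|\ell\circ R\circ m\circ h'\|_p\le\|u\circ h'\|_p<\infty$. Thus the light
map $\ell|_\Sigma$ is a $p$-sphere, a contradiction. So $Y$ is a dendrite,
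and $g|_{\partial D}$ factors through it.
\end{proof}

\begin{lemma}\label{three}
\begin{enumerate}
\item The relation $\sim$ is an equivalence relation on $p$-paths.
\item If $c_1\sim c_2\sim\cdots$ are loops and $\sum\|c_n\|_p<\infty$, then
$c_1$ is tree-like.
\item Let $c:[0,1]\to X$ be a $p$-path and let $K\subset[0,1]$ be a closed
set containing $0$ and $1$. Suppose that $c|_{[a,b]}$ is equivalent to a
constant path for each component $(a,b)$ of $[0,1]\setminus K$. Let $c'$
agree with $c$ on $K$ and be constant on each such $[a,b]$. Then $c\sim c'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each part is an application of Lemma \ref{glue}.

(1) Only transitivity needs proof. If $a\sim b\sim c$, let $H$ be
$\partial D$ together with the horizontal diameter. Let $g$ be $a$ on the
upper semicircle, $b$ on the diameter, and $c$ on the lower semicircle.

(2) Let $H$ be the union of circles $C_n$ of radius $1/n$, internally
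tangent at one point, with $C_1=\partial D$. Let $g$ be $c_n$ on $C_n$. The
infinite concatenation of the $c_n$ is a $p$-path by (V1), and the crescent
between $C_n$ and $C_{n+1}$ has boundary loop $c_n\ast c_{n+1}^{-1}$.

(3) By (V1), $c'$ is a $p$-path. Let $H$ consist of the segment
$[0,1]\times\{0\}$, the lower semicircle with this diameter, and the upper
semicircle over each $[a,b]$. The region enclosed is a topological disc. Put
$g(t,y):=c(t)$ for $y>0$ and $g(t,y):=c'(t)$ for $y\le0$. The lower
half-disc has boundary loop $c'\ast c'^{-1}$, and the upper half-discs have
tree-like boundary loops by hypothesis. The outer boundary loop is
$c\ast c'^{-1}$.
\end{proof}

If $a\sim b$, then $a\ast c\sim b\ast c$ and $c\ast a\sim c\ast b$ whenever
these are defined, as one sees by attaching an arc to the dendrite. Also
$c\circ\tau_1\sim c\circ\tau_2$ whenever $\tau_1,\tau_2$ are piecewise
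monotone paths in the domain of $c$ with the same endpoints. Hence the
classes $[c]$ of $p$-paths form a groupoid under concatenation, with
$[c]^{-1}=[c^{-1}]$. Tree-like loops represent identity elements.

\begin{definition}
Fix a basepoint in $X$. Let $\overline{X}_p$ be the set of classes of
$p$-paths starting there, $o$ the class of the constant path, and
$\Lambda_p(X)$ the group of classes of loops. Let $\phi$ be the endpoint
map, and put
\begin{equation*}
d(x,y):=\inf\{\|c\|_p: x[c]=y\}\qquad(x,y\in\overline{X}_p).
\end{equation*}
If $c$ is a $p$-path starting at $\phi(x)$, its standard lift at $x$ is
$c_x(t):=x[c|_{[0,t]}]$.
\end{definition}

Clearly $d$ is a finite pseudometric and $\phi$ is $1$-Lipschitz. If
$d(x,y)=0$, there are loops $c_n$ with $x[c_n]=y$ and $\|c_n\|_p\le2^{-n}$,
so $x=y$ by Lemma \ref{three}(2). Thus $d$ is a metric. We have
$d(c_x(t),c_x(t'))\le\|c|_{[t,t']}\|_p$. By (V2), and because $\phi$ is
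$1$-Lipschitz, $c_x$ is continuous and
\begin{equation}\label{norm}
\|c_x\|_p=\|c\|_p .
\end{equation}

\begin{proposition}\label{tree}
$\overline{X}_p$ is a $p$-tree and $\phi$ is a URL$_p$-map.
\end{proposition}

\begin{proof}
Let $x\ne y$ and $x[c]=y$. Erase the loops of $c_x$ as in (V4). This gives a
closed set $K$ and a path $\beta$ running monotonically along an arc from
$x$ to $y$. The path $c_x$ has equal values at the ends of each gap of $K$,
so the restriction of $c$ to that gap is equivalent to a constant. Put
$a:=\phi\circ\beta$. Lemma \ref{three}(3), applied on $[0,t]$ for each
$t\in K$, shows that $\beta=a_x$. Moreover $\|a\|_p\le\|c\|_p$.

We claim that every standard lift $b_x$ from $x$ to $y$ covers this arc.
Indeed $a\sim b$, so $k:=a\ast b^{-1}$ equals $g\circ q$ for a surjective
loop $q:[0,1]\to T$ in a dendrite. If $q(t)=q(t')$, then $k|_{[t,t']}$ is
tree-like and so $k_x(t)=k_x(t')$. Since $q$ is a quotient map,
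$a_x\ast b_x^{-1}=k_x=\tilde g\circ q$ for a continuous $\tilde g$. The arc
$I\subset T$ from $q(0)$ to $q(1/2)$ lies in both $q([0,1/2])$ and
$q([1/2,1])$. So $\tilde g(I)$ is a connected set containing $x$ and $y$ and
lying in the images of both $a_x$ and $b_x$. It must be the whole image of
$a_x$, which proves the claim.

The arc is therefore independent of all choices. Denote it by $[x,y]$, and
put $[x,x]:=\{x\}$. By (\ref{norm}) its $p$-variation is
$\|a\|_p\le\|c\|_p$. Taking the infimum over $c$, we see that its
$p$-variation is $d(x,y)$. In particular its diameter is $d(x,y)$.

Now let $\gamma$ be any path from $x$ to $y$. Concatenations of standard
lifts are standard lifts, so for every partition $(t_i)$ the claim gives
\begin{equation*}
[x,y]\subset\bigcup_i\,[\gamma(t_{i-1}),\gamma(t_i)].
\end{equation*}
For fine partitions the right side lies in an arbitrarily small neighborhood
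of the image of $\gamma$. Hence that image contains $[x,y]$. So $[x,y]$ is
the only arc from $x$ to $y$, and $\overline{X}_p$ is a $p$-tree.

Finally suppose that $\phi\circ\gamma$ is a $p$-path. The image of $\gamma$
is a dendrite containing $[x,y]$. Thus $\gamma\ast a_x^{-1}$ is a loop in a
dendrite, where $a$ is taken constant if $x=y$. Hence
$\phi\circ\gamma\sim a$ and $y=x[\phi\circ\gamma]$. Applying this to initial
segments shows that $\gamma$ is the standard lift of $\phi\circ\gamma$. So
$\phi$ has unique $p$-lifting. By (\ref{norm}),
$\|\gamma\|_p=\|\phi\circ\gamma\|_p$ when the right side is finite.
Otherwise both sides are infinite, since $\phi$ is $1$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(A)]
Existence is Proposition \ref{tree}.

(1) In either space it suffices to consider sequences with
$\sum d(x_n,x_{n+1})<\infty$. Join consecutive terms by paths with summable
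$p$-variations. If $X$ is complete and the sequence is in $\overline{X}_p$,
the infinite concatenation of the projected paths extends to a $p$-path on a
closed interval. The sequence converges to the endpoint of its lift at
$x_1$. If $\overline{X}_p$ is complete and the sequence is in $X$, lift the
paths successively. Their endpoints form a Cauchy sequence, whose limit
projects to a limit of $(x_n)$.

(2) Let $\overline{f}(x)$ be the endpoint of the lift of $\phi|_{[o,x]}$ at
the basepoint of $Z$. No other definition gives a continuous basepoint
preserving map over $X$. The points $o,x,y$ span a possibly degenerate
tripod, so $\overline{f}|_{[x,y]}$ is a continuous lift of $\phi|_{[x,y]}$.
Its $p$-variation is $d(x,y)$, and therefore $\overline{f}$ is
$1$-Lipschitz. It preserves $p$-variation because $f$ and $\phi$ do. Let $c$
be a $p$-path in $Z$ starting at $\overline{f}(x)$. Then
$\overline{f}\circ(f\circ c)_x=c$ by uniqueness of lifts under $f$. Any lift
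of $c$ at $x$ is also a lift of $f\circ c$, so it equals $(f\circ c)_x$.
Thus $\overline{f}$ is a URL$_p$-map.

(3) The group $\Lambda_p(X)$ acts by left multiplication. By the groupoid
laws the action is free and isometric, and its orbits are the fibers of
$\phi$. The distance from $x$ to the fiber over $z\in X$ is the infimum of
$\|c\|_p$ over the paths from $\phi(x)$ to $z$, which is $d(\phi(x),z)$.

For uniqueness, suppose that the space $Z$ in (2) is a $p$-tree. If
$\overline{f}(x)=\overline{f}(y)$, then $\overline{f}|_{[x,y]}$ is a loop in
a dendrite. So $\phi|_{[x,y]}$ is tree-like and $x=y$. By lifting paths one
sees that an injective URL$_p$-map is a surjective isometry.
\end{proof}

\section{Lifting Discs and Spheres}

In the next two lemmas $X$ is a complete metric space and $f:E\to X$ has
unique $p$-lifting. For $e,e'\in E$ let $\rho(e,e')\in[0,\infty]$ be the
infimum of $\|f\circ\beta\|_p$ over the paths $\beta$ from $e$ to $e'$. By
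(V2), lifts of $p$-paths are continuous with respect to $\rho$.

\begin{lemma}\label{rho}
The function $\rho$ is a complete metric, possibly taking the value
$\infty$. The identity map $(E,\rho)\to E$ is continuous.
\end{lemma}

\begin{proof}
Suppose that $\rho(e,e_n)<2^{-n}$, as witnessed by paths $\beta_n$.
Parameterize
$\beta:=\beta_1\ast\beta_1^{-1}\ast\beta_2\ast\beta_2^{-1}\ast\cdots$ on
$[0,1)$. Its projection extends to a $p$-path on $[0,1]$, whose lift at $e$
agrees with $\beta$ on $[0,1)$ by uniqueness. This lift visits $e$ at times
tending to $1$, so it ends at $e$ because $E$ is Hausdorff. Hence $e_n\to e$
in $E$. Passing to subsequences gives the continuity of the identity map.
Constant sequences show that $\rho(e,e')=0$ implies $e=e'$.

If $\rho(e_n,e_{n+1})<2^{-n}$, concatenate paths witnessing these
inequalities. Since $X$ is complete, the projection extends to a $p$-path on
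$[0,1]$. The endpoint $e$ of its lift satisfies $\rho(e_n,e)\le2^{1-n}$.
\end{proof}

For $p$-paths $a,b$ with the same endpoints, write $a\approx b$ if their
lifts at every common initial point have a common endpoint. This equivalence
relation respects concatenation. It is unaffected by reparameterization and
by cancellation of a subpath $c\ast c^{-1}$.

\begin{lemma}\label{limit}
Let $p$-paths $c_n$ converge uniformly to a $p$-path $c$, and let
$\sum\theta_n<\infty$. Suppose that $c_{n+1}=c_n$ outside finitely many
disjoint intervals $(a,b)$. Suppose that for each of them
$c_n|_{[a,b]}\approx c_{n+1}|_{[a,b]}$, and that both restrictions have
$p$-variation at most $\theta_n$. Then $c\approx c_n$ for all $n$.
\end{lemma}

\begin{proof}
Lift all $c_n$ at the same point. Consecutive lifts agree outside the
intervals $(a,b)$, and are within $\rho$-distance $2\theta_n$ on them. So
the lifts have a common endpoint, and by Lemma \ref{rho} they converge
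uniformly to a path in $E$. This path projects to $c$, so it is the unique
lift of $c$.
\end{proof}

The two sequences of paths in the next proof are those of \cite{BCFK2}. The
case $p=\infty$ of the statement is due to \cite{BCFK1}.

\begin{proposition}\label{convex}
Let $X$ be a metric space, let $f:E\to X$ have unique $p$-lifting, and let
$B\subset\mathbb{R}^k$ be compact and convex. Suppose that $u:B\to X$ is
Lipschitz and $p\ge2$, or that $u$ is continuous and $p=\infty$. Then $u$
has a continuous lift with any prescribed value over a given point $z\in B$.
\end{proposition}

\begin{proof}
The pullback $\{(x,e):u(x)=f(e)\}\to B$ has unique $2$-lifting. So we may
assume that $X=B$, that $u$ is the identity, and that $p=2$.

An ordered triangle $(a,b,c)$ in $B$ has base the segment from $a$ to $c$.
Its children are $(a,m,b)$ and $(b,m,c)$, where $m=(a+c)/2$. Let $P_n$ run
in order through the bases of the $2^n$ triangles of generation $n$,
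spending time $2^{-n}$ on each. The configuration is an affine image of the
one for an isosceles triangle with a right angle at $b$. Hence the triangles
of generation $n$ have diameter $O(2^{-n/2})$, and $P_n$ converges uniformly
to a $1/2$-H\"older path $P$.

As polygonal paths, $P_0=ac$, $P_1=abc$ and $P_2=ambmc\approx P_0$. The same
relation holds between $P_{n+2}$ and $P_n$ on each dyadic interval of length
$2^{-n}$. Lemma \ref{limit}, applied to the even and to the odd terms, gives
$P_0\approx P\approx P_1$.

Define $\tilde u(x)$ by lifting the segment from $z$ to $x$ at the
prescribed point. By what we just proved, the lift at $\tilde u(x)$ of the
segment from $x$ to $y$ ends at $\tilde u(y)$. Thus
$\rho(\tilde u(x),\tilde u(y))\le|x-y|$, and $\tilde u$ is continuous.
\end{proof}

We now prepare the proof of Theorem \ref{lift}.

\begin{notation}
By a graph we mean a finite connected graph topologically embedded in $S^2$,
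with at least one edge. Loops and multiple edges are allowed. By the
Schoenflies theorem each face $F$ has a characteristic map
$\chi:D\to\overline{F}$. It takes the interior of $D$ homeomorphically onto
$F$, and it restricts on $\partial D$ to an edge loop, called a boundary
loop of $F$. The edges of this loop, counted with multiplicity, are the
sides of $F$.
\end{notation}

Note that $\chi$ is finite-to-one, and that the faces of a graph with $k$
edges have $2k$ sides in total. Let $u,h,s$ be as in Theorem \ref{lift}. By
(V2) we may reparameterize $h$ and rescale the metric of $X$ so that
\begin{equation}\label{holder}
\|u\circ h|_{[a,b]}\|_s\le(b-a)^{1/s}\qquad(0\le a\le b\le1).
\end{equation}
The \textit{size} of an edge is the $s$-variation of $u$ along it.

\begin{lemma}\label{subdiv}
Let $N$ be a positive integer and $\varepsilon:=N^{-1/s}$. Let $G$ be a
graph with at most $k$ edges, each of size at most $2\varepsilon$. Then a
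subdivision of $G$ is a subgraph of a graph $G'$ such that:
\begin{enumerate}
\item $G'$ has at most $7(k+4N)$ edges, each of size at most $2\varepsilon$;
\item $h(j/N)\in G'$ for $j=0,\dots,N$;
\item $\diam u(\overline{F})\le100\varepsilon$ for every face $F$ of $G'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first arrange (2). The path $h$ meets the graph. So if (2) fails, there
is a $j$ such that $h(j/N)$ is off the graph while $h(t)$ is on it for some
$t$ with $|t-j/N|\le1/N$. Follow $h$ from $j/N$ towards $t$ until it first
meets the graph, erase loops, and add the resulting arc as an edge. It has
size at most $\varepsilon$, and the number of edges grows by at most $2$.
After at most $N+1$ steps (2) holds, and there are $k'\le k+4N$ edges.

Next we claim that \textit{a face $F$ with $m\ge48$ sides can be cut by a
new edge of size at most $2\varepsilon$ into two faces with at least $7$
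sides each.} Let $\chi$ be a characteristic map of $F$, and measure distance
along $\partial D$ so that each side has length $1$. It suffices to find a
path $\gamma$ in $D$ with $\|u\circ\chi\circ\gamma\|_s\le2\varepsilon$ that
meets $\partial D$ exactly at its two ends, these being at distance at least
$6$. For then we erase the loops of $\gamma$ and add its image under $\chi$.

By (2), each component $J$ of $h^{-1}(F)$ is an open interval of length at
most $1/N$. At either end of $J$ the cluster set of $\chi^{-1}\circ h|_J$ is
connected and lies in a finite fiber of $\chi$. So this map extends to a
path $\gamma_J:\overline{J}\to D$, which meets $\partial D$ exactly at its
ends. The images $C_J$ of these paths cover the interior of $D$. They form a
null family, since otherwise a subsequence would converge to a nondegenerate
continuum in a fiber of $\chi$.

If the ends of some $\gamma_J$ are at distance at least $6$, take
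$\gamma:=\gamma_J$. Otherwise divide $\partial D$ into four consecutive
closed arcs $A_1,\dots,A_4$ of length $m/4\ge12$. Let $U_i$ be the union of
$A_i$ and all $C_J$ for which $\gamma_J$ starts in $A_i$. The sets $U_i$
cover $D$, and they are closed because the family is null. Regard $D$ as a
square with sides $A_i$. By the Poincar\'e--Miranda theorem the two
functions
\begin{equation*}
\operatorname{dist}(\cdot,U_1)-\operatorname{dist}(\cdot,U_3),\qquad
\operatorname{dist}(\cdot,U_2)-\operatorname{dist}(\cdot,U_4)
\end{equation*}
have a common zero $x$. This point lies in some $U_i$, and hence also in the
opposite set; say $x\in U_1\cap U_3$. If $x$ were on $\partial D$, it would
be at distance less than $6$ from both $A_1$ and $A_3$, which is impossible.
So $x$ is an interior point, lying on paths $\gamma_J$ and $\gamma_{J'}$
that start in $A_1$ and $A_3$. Follow $\gamma_J$ to $x$ and then follow
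$\gamma_{J'}$ backwards. By (\ref{holder}) this is a suitable $\gamma$, and
the claim is proved.

Make such cuts as long as some face has at least $48$ sides. Each cut
increases the number of edges by at most $3$. It also increases the number
of faces with at least $7$ sides, since uncut faces lose no sides. Counting
sides after $j$ cuts gives $7j\le2k'+6j$, that is, $j\le2k'$. So the process
stops, at a graph $G'$ with at most $7k'$ edges. For each face $F$ of $G'$
we have $\diam u(\partial F)\le47\cdot2\varepsilon$. By (2) and
(\ref{holder}), each point of $u(F)$ is within $\varepsilon$ of
$u(\partial F)$. This proves (3).
\end{proof}

The next lemma is the usual proof of van Kampen's lemma, with a count of
edges.

\begin{lemma}\label{kampen}
Suppose that a subdivision of a graph $G$ is a subgraph of $G'$. Let $r$ be
a boundary loop of a face $F$ of $G$. Suppose that the faces of $G'$ in $F$
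have $m$ sides in total. Then there is an edge loop
\begin{equation*}
W=a_0\ast r_1\ast a_1\ast\cdots\ast r_l\ast a_l
\end{equation*}
in $G'\cap\overline{F}$, with at most $3m$ edges, such that:
\begin{enumerate}
\item the $r_i$ are boundary loops of the faces of $G'$ in $F$, one for each
face;
\item $W$ is homotopic to $r$ in $G'$ with fixed endpoints;
\item $a_0\ast\cdots\ast a_l$ is null-homotopic in $G'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pull $G'$ back by the characteristic map of $F$. This gives a connected
plane graph in $D$ whose outer face has boundary loop $r$. This loop has at
most $m$ edges. Begin with $W:=r$, with all its edges unmarked. We modify
$W$ and the graph so that the unmarked edges of $W$ always form the boundary
loop of the outer face.

While a bounded face remains, choose an edge $e$ that separates a bounded
face from the outer face. It occurs exactly once among the unmarked edges of
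$W$. Orient it accordingly and write a boundary loop of the bounded face as
$e\ast w^{-1}$. Replace that occurrence of $e$ by $(e\ast w^{-1})\ast w$,
mark the loop in parentheses, and delete $e$ from the graph. The graph stays
connected, and the homotopy class of $W$ in the original graph is unchanged.
The number of edges of $W$ grows by less than twice the number of sides of
the face. At the end the unmarked edges form a loop in a tree. The marked
loops are the $r_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
We may decrease $p$ so that $s<p<\infty$. We may replace $X$ by the compact
set $u(S^2)$, and $E$ by its preimage, so that Lemmas \ref{rho} and
\ref{limit} apply. Preceding $h$ by a reversed initial segment of itself, we
may assume that $h(0)=z$. Normalize as in (\ref{holder}). Choose an integer
$M$ so large that
\begin{equation*}
\lambda:=(8M^{1-p/s})^{1/p}<1,\qquad\text{and put}\quad
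\varepsilon_n:=M^{-n/s}.
\end{equation*}

We construct graphs $G_0\subset G_1\subset\cdots$, where $G_n$ has $k_n$
edges, each of size at most $2\varepsilon_n$. Erasing the loops of a
non-closed subpath of $h$ gives a graph with one edge, of size at most $1$.
Lemma \ref{subdiv} with $N=1$ gives $G_0$, with $k_0\le35$. Given $G_n$, use
(V2) to divide each edge into at most $M$ edges of size at most
$2\varepsilon_{n+1}$, and apply Lemma \ref{subdiv} with $N=M^{n+1}$. Then
$k_{n+1}\le7(Mk_n+4M^{n+1})$, so by induction
\begin{equation*}
k_n\le35(8M)^n .
\end{equation*}
Let $F$ be a face of $G_n$. Let $a$ be a path in $\overline{F}$ that
consists, apart from pauses, of at most $6k_{n+1}$ edges or subarcs of edges
of $G_{n+1}$. By (V3),
\begin{equation}\label{est}
\|u\circ a\|_p\le(12k_{n+1})^{1/p}\cdot100\varepsilon_n\le C\lambda^n,
\end{equation}
where $C$ does not depend on $n$ or $F$.

\textit{Step 1: if $r$ is a boundary loop of a face of some $G_j$, then
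every lift of $u\circ r$ is a loop.} For $n\ge j$ we define an edge loop
$w_n:[0,1]\to G_n$ with finitely many nonoverlapping marked intervals, on
which it traces boundary loops of distinct faces of $G_n$. Let $w_j:=r$,
with $[0,1]$ marked. To get $w_{n+1}$, replace the loop on each marked
interval by the loop $W$ of Lemma \ref{kampen}, parameterized on the same
interval. The new marked intervals are those of the loops $r_i$. Altogether
these replacements use at most $6k_{n+1}$ edges. Let $v_n$ be obtained from
$w_n$ by making it constant on each marked interval. In particular $v_j$ is
constant.

Outside the marked intervals of $w_n$, the four paths
$w_n,w_{n+1},v_n,v_{n+1}$ agree. On each such interval $J$ they all lie in
one closed face of $G_n$. By Lemma \ref{subdiv}(3), the sequences
$u\circ w_n$ and $u\circ v_n$ therefore converge uniformly to the same path
$c$.

To see that $c$ is a $p$-path, embed $X$ isometrically in a Banach space.
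The difference $u\circ v_{n+1}-u\circ v_n$ has diameter at most
$200\varepsilon_n$. Apart from pauses, it consists of at most $6k_{n+1}$
translates of images of edges of $G_{n+1}$. By (V3) its $p$-variation is at
most $2C\lambda^n$. These bounds are summable, so $\|c\|_p<\infty$ by (V1).

On $J$, the paths $w_n$ and $w_{n+1}$ are homotopic in $G_{n+1}$ by Lemma
\ref{kampen}(2), and so are $v_n$ and $v_{n+1}$ by Lemma \ref{kampen}(3).
Homotopic edge paths in a graph differ by finitely many insertions and
cancellations of pairs $e\ast e^{-1}$. Hence their images under $u$ are
related by $\approx$. The four restrictions to $J$ satisfy (\ref{est}). So
Lemma \ref{limit} applies to both sequences and gives
\begin{equation*}
u\circ r=u\circ w_j\approx c\approx u\circ v_j .
\end{equation*}
The last path is constant, which completes Step 1.

\textit{Step 2: construction of the lift.} Since $S^2$ is simply connected,
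every edge loop of $G_n$ is homotopic in $G_n$ to a product of conjugates of
boundary loops. By Step 1, $u|_{G_n}$ has a unique continuous lift taking
$z$ to $e$. These lifts are compatible, so they define a function $\tilde u$
on $G_\infty:=\bigcup G_n$. This set is dense in $S^2$ by Lemma
\ref{subdiv}(2).

Let $F$ be a face of $G_n$. The graph $G_{n+1}\cap\overline{F}$ is
connected, so by (\ref{est}) its image under $\tilde u$ has $\rho$-diameter
at most $C\lambda^n$. Now let $x\in G_l\cap\overline{F}$ with $l>n$. Choose
faces $F=F_n\supset\dots\supset F_{l-1}$ of $G_n,\dots,G_{l-1}$ whose
closures contain $x$. Choose points $x_i\in\partial F_i$ and put $x_l:=x$.
Both $x_i$ and $x_{i+1}$ lie in $G_{i+1}\cap\overline{F_i}$. Summing the
resulting estimates, we obtain
\begin{equation*}
\diam_\rho\tilde u(G_\infty\cap\overline{F})\le
\frac{2C\lambda^n}{1-\lambda}.
\end{equation*}
For any $x\in S^2$, the closed faces of $G_n$ that contain $x$ cover a
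neighborhood of $x$. If there is more than one of them, they share the point
$x\in G_n$. Hence $\tilde u$ has oscillation zero at every point of $S^2$.
By Lemma \ref{rho} it extends to a continuous map $S^2\to E$, which lifts
$u$ because $G_\infty$ is dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(B)]
The map $f$ is onto, since any two points of $X$ are joined by a $p$-path.
If $p>\sigma(X)$, there is an $s$-sphere with $s<p$, and it lifts by Theorem
\ref{lift}. If $p=\infty$ and $X$ has an $\infty$-sphere, its restriction to
a closed disc lifts by Proposition \ref{convex}. A lift of a light map is
light. By (T2), in either case $E$ contains a Peano continuum of dimension
at least two. This continuum is not a dendrite, so it contains a simple
closed curve.
\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
Start with any compatible metric, and replace the distance between two
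points by the infimum of the diameters of paths joining them. This changes
neither the topology nor the diameters of paths, so $X$ becomes an
$\infty$-length space. By restriction and folding, there is a light map
$S^2\to X$ if and only if there is a light map $D\to X$. Now apply Theorem
\ref{main} with $p=\infty$, and recall that an $\infty$-tree is homeomorphic
to an $\mathbb{R}$-tree.
\end{proof}

\section{Manifolds, Surfaces, and the Heisenberg Group}

The upper bound for surfaces comes from the familiar method of touring a
sequence of nets.

\begin{lemma}\label{tour}
Let $U$ be an open subset of a length space. If $U$ is homeomorphic to
$\mathbb{R}^2$ and has upper box dimension less than $s$, then some closed
topological disc in $U$ is the image of an $s$-path.
\end{lemma}

\begin{proof}
Choose $s'<s$ greater than the upper box dimension of $U$; then $s'>2$ by
(T2). Divide a circle around a point of $U$ finely, and join consecutive
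division points by short paths. This gives a rectifiable loop winding once
around the point. Its image is not contractible, so by (T1) it contains a
simple closed curve $\Gamma$. This curve has finite Hausdorff $1$-measure
and is therefore rectifiable. Let $\Delta\subset U$ be the closed disc that
it bounds. Any two points of $\Delta$ are joined by a rectifiable path in
$\Delta$, by way of $\Gamma$.

For each $n$ there is a set $N_n\subset\Delta$ of $O(2^{ns'})$ points to
which every point of $\Delta$ is joined by a path in $\Delta$ of length at
most $2^{1-n}$. Indeed, take a net in $\Delta$ at distance less than
$2^{-n}$ from every point of $\Delta$, and add points dividing $\Gamma$ into
arcs of length at most $2^{-n}$. From a given point follow a short path
towards the net, and continue along $\Gamma$ if that curve is met first.

Let $h_0$ be a rectifiable path in $\Delta$ that pauses at each point of
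$N_0$. To obtain $h_{n+1}$, insert into the pauses of $h_n$ one round trip
of length at most $2^{2-n}$ to each point of $N_{n+1}$, with a pause at that
point. After an isometric embedding of $\Delta$ in a Banach space, (V3)
gives
\begin{equation*}
\|h_{n+1}-h_n\|_s=O(2^{-n(1-s'/s)}).
\end{equation*}
So $h_n$ converges uniformly to an $s$-path. Its image is compact and dense
in $\Delta$, and hence equal to $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
(1) A smoothly embedded square is the image of a $1/2$-H\"older path, so
$\sigma(X)=2$. For $p<2$ the tree exists by Theorem \ref{main}. Let $p\ge2$,
let $f:Z\to X$ be a URL$_p$-map, and let $U$ be the interior of a closed
coordinate ball. By Proposition \ref{convex}, a continuous section
$\psi:U\to Z$ passes through each point of $f^{-1}(U)$. Two such sections
that meet are equal, by unique lifting of coordinate segments.

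Each set $\psi(U)$ is open. Indeed, a point $z$ sufficiently near $\psi(x)$
is joined to $\psi(x)$ by a path whose projection $c$ is a $p$-path in $U$.
This path equals $\psi\circ c$ by uniqueness, so $z\in\psi(U)$. Thus $U$ is
evenly covered and $f$ is a covering map. In particular $Z$ is not a
$p$-tree.

(2) By (T2) the image of a $p$-sphere has nonempty interior, and by (V2) it
has upper box dimension at most $p$. This gives the lower bound for
$\sigma(X)$. The upper bound follows from Lemma \ref{tour} by folding $S^2$
onto the disc.

(3) Every compact subset of the Heisenberg group of topological dimension at
least two has Hausdorff dimension at least three (\cite[Section 2.1]{Gr}).
So $\sigma\ge3$ by (T2) and (V2). On a vertical plane through the identity
the metric is bi-Lipschitz equivalent to $|x-x'|+|z-z'|^{1/2}$. Carry out
Peano's serpentine construction on the unit square of this plane, with three
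columns and nine rows at each stage. The resulting path maps each interval
$[j27^{-n},(j+1)27^{-n}]$ onto a $3^{-n}\times9^{-n}$ rectangle, which has
diameter $O(3^{-n})$. So the square is the image of a $1/3$-H\"older path,
and $\sigma\le3$.
\end{proof}

\section{Appendix}

We collect here the standard facts used above. For (V1) and (V2) see
\cite[Chapter 5]{FV}.

\smallskip
(V1) The quantity $\|c\|_p$ is nonincreasing in $p$, subadditive under
concatenation, and lower semicontinuous under uniform convergence. For paths
in a Banach space it is a seminorm. If a path has the form $c\circ\tau$,
with $\tau$ nondecreasing but possibly discontinuous, then
$\|c\circ\tau\|_p\le\|c\|_p$.

\smallskip
(V2) If $c$ is a $p$-path, then $\|c|_{[a,b]}\|_p$ is continuous in $(a,b)$.
For $p<\infty$ its $p$-th power is superadditive on adjacent intervals.
Consequently, for $p<\infty$, the path can be cut into $M$ pieces of
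$p$-variation at most $M^{-1/p}\|c\|_p$, and its image has upper box
dimension at most $p$. Also, after the change of parameter
$t\mapsto t+\|c|_{[0,t]}\|_p^p$, one has $\|c|_{[a,b]}\|_p^p\le b-a$.

\smallskip
(V3) Let $p<\infty$. Suppose that $c$ has diameter at most $R$ and is, apart
from pauses, a concatenation of $k$ paths of $p$-variation at most $R$. Then
$\|c\|_p\le(2k)^{1/p}R$. Indeed, in any partition fewer than $k$ intervals
straddle a junction, and each of them contributes at most $R^p$. The other
intervals contribute at most $kR^p$ in total.

\smallskip
(V4) (Loop erasure.) Let $c:[0,1]\to Y$ be a path in a metric space with
$c(0)\ne c(1)$. Consider the closed sets $K\supset\{0,1\}$ such that $c$ has
equal values at the two ends of each gap of $K$. By Zorn's lemma there is a
minimal one. The path that agrees with $c$ on this set and is constant on
its gaps has connected fibers. So it runs monotonically along an arc from
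$c(0)$ to $c(1)$. By (V1), this operation does not increase the
$p$-variation of $c$, or of its composition with any continuous map.

\smallskip
(T1) A Peano continuum is a Hausdorff continuous image of $[0,1]$. A
dendrite is a Peano continuum, possibly a point, that contains no simple
closed curve. Dendrites are contractible and uniquely arcwise connected,
they have dimension at most one, and their subcontinua are dendrites. Each
has a compatible $\mathbb{R}$-tree metric. See \cite[Chapter V]{W} and
\cite{MO}.

\smallskip
(T2) A light map between compact metric spaces does not lower topological
dimension. Topological dimension is at most Hausdorff dimension, which is at
most upper box dimension. A two-dimensional compact subset of a surface has
nonempty interior. See \cite[Chapters IV, VI, VII]{HW}. Together with (V2),
the first two statements show that there are no $p$-spheres for $p<2$.

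\smallskip
(T3) A continuous map $u$ from $S^2$ to a metric space factors as
$\ell\circ m$. Here $m:S^2\to Y$ is the quotient map that collapses the
components of the fibers of $u$, the space $Y$ is a Peano continuum, and
$\ell$ is light. By a theorem of R.~L.~Moore, $Y$ is a cactoid: each of its
true cyclic elements is a $2$-sphere. A Peano continuum with no true cyclic
element is a dendrite. If $\Sigma$ is a true cyclic element, then each
component of $Y\setminus\Sigma$ has a single boundary point, and sending
each component to that point defines a continuous retraction $Y\to\Sigma$.
See \cite[Chapters IV, VIII, IX]{W}.

\end{document}
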